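\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Large and small gaps between zeta zeros]{A short proof of large and small gaps between zeros of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bui, Milinovich and Ng proved, under the Riemann Hypothesis, that the gap between consecutive zeros of the zeta-function is infinitely often more than $2.69$ times, and infinitely often less than $0.5155$ times, its mean value. We give a short proof, with the constants $2.7$ and $0.505$. We apply the explicit formula to a sum over reduced fractions $m/n$, of the kind recently used by Durkan and Pearce-Crump, with the coefficients $\pm 1/\sqrt{mn}$. Both bounds come from one calculation, and the numerical inequalities can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

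Write the non-trivial zeros of the Riemann zeta-function $\zeta(s)$ as $\frac12+i\gamma$, so that the Riemann Hypothesis (RH) says that every $\gamma$ is real. Zeros are always counted with multiplicity. By the Riemann--von Mangoldt formula, the number of ordinates in $(0,T]$ is
\begin{equation}\label{eq:RvM}
\frac{T}{2\pi}\log\frac{T}{2\pi e}+O(\log T),
\end{equation}
so the mean spacing at height $T$ is about $2\pi/\log T$. With $\gamma\le\gamma'$ running over consecutive ordinates, the extreme spacings are measured by
$$
\lambda=\limsup_{\gamma\to\infty}\frac{(\gamma'-\gamma)\log\gamma}{2\pi}
\qquad\text{and}\qquad
\mu=\liminf_{\gamma\to\infty}\frac{(\gamma'-\gamma)\log\gamma}{2\pi}.
$$
Conjecturally, $\lambda=\infty$ and $\mu=0$. Bui, Milinovich \& Ng \cite{BMN} showed that RH implies $\lambda>2.69$ and $\mu<0.5155$. Our purpose is to give a simpler proof of their theorem, in the following slightly stronger form.

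\begin{theorem}\label{th}
If the Riemann Hypothesis holds, then $\lambda\ge 2.7$ and $\mu\le 0.505$.
\end{theorem}

Here is how the argument relates to earlier work. The method of Mueller \cite{Mu} and Montgomery \& Odlyzko \cite{MO}, in the form given to it by Conrey, Ghosh \& Gonek \cite{CGG}, averages the number of zeros in a short interval against the squared modulus of a Dirichlet polynomial. In \cite{BMN}, the coefficients of this polynomial involve a divisor function $d_r$ of non-integral order and a smoothing polynomial, both selected by computer for each of the two bounds. More elaborate coefficients were used in \cite{FW,P}. Stronger results were later obtained from a twisted fourth moment of $\zeta(s)$ by Bui \& Milinovich \cite{BM}, who reached $3.18$ for large gaps, and from a weighted second moment of the zero count by Inoue \cite{I}, who reached $0.50895$ for small gaps.

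The best bounds that we know of under RH are $\mu\le\frac12$ and $\lambda>3.638$. The first has a short proof by Bondarenko \& Heap \cite{BH}, based on a quotient of shifted zeta-functions, which does not treat large gaps. It was found independently by Durkan \& Pearce-Crump \cite{DP}, who also proved the second. Thus the constants in Theorem \ref{th} are not records.

The closest work to ours is the large-gap argument of \cite{DP}. To those authors belong the idea of indexing the Dirichlet polynomial by reduced fractions, and the observation that a prime then contributes twice, through the numerator and through the denominator. Their coefficients depend on the sizes of the numerator and denominator and on four further statistics of the prime factors. For small gaps they use integer indices and a different argument.

What we add is that fractions make it unnecessary to optimize the coefficients at all for the theorem of \cite{BMN}, and that the same sum with a change of sign yields the small gaps. The proof below needs no mean values of divisor functions, no prime number theorem and no machine computation. Apart from \eqref{eq:RvM}, we quote only the explicit formula, Stirling's formula and Mertens' estimate for $\sum_{p\le x}(\log p)/p$.

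\section{The method of Montgomery \& Odlyzko with reduced fractions}

From now on RH is assumed. Fix positive numbers $a$ and $c$ with
\begin{equation}\label{eq:ac}
2a<\pi c .
\end{equation}
Let $K$ be an integer tending to infinity, and put
$$
L=\log K,\qquad h=a/L,\qquad T=K^{\pi c/a}.
$$
Then $2h=2\pi c/\log T$, and $K^2=T^{1-\delta}$ for a fixed $\delta\in(0,1)$. Implied constants may depend on $a$ and $c$.

Let $N_h(t)$ be the number of ordinates in $[t-h,t+h]$. For a weight $\Phi\ge0$ to be chosen below, consider the average
$$
E=\int_{T/2}^{2T}N_h(t)\Phi(t)\,dt\bigg/\int_{T/2}^{2T}\Phi(t)\,dt .
$$
If $E<1$, then $N_h(t)=0$ for some $t\in[T/2,2T]$, and the ordinates on either side of $t$ satisfy $\gamma'-\gamma>2h$. If $E>1$, then $N_h(t)\ge2$ for some such $t$, and two consecutive ordinates near $t$ satisfy $\gamma'-\gamma\le2h$. In both cases $\log\gamma\sim\log T$, by \eqref{eq:RvM}. Hence $\lambda\ge c$ if $E<1$ for all large $K$, and $\mu\le c$ if $E>1$ for all large $K$.

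We now choose $\Phi$. Let $\mathcal F$ be the set of fractions $m/n$ with $1\le m,n\le K$ and $(m,n)=1$. On $\mathcal F$ we take
\begin{equation}\label{eq:w}
w(m/n)=\frac{1}{\sqrt{mn}}\qquad\text{or}\qquad w(m/n)=\frac{(-1)^{\Omega(mn)}}{\sqrt{mn}},
\end{equation}
where $\Omega$ counts prime factors with multiplicity, and we set $w=0$ off $\mathcal F$. The first choice is for large gaps. The second, with Liouville's sign as in \cite{MO}, is for small gaps. In either case $w(q)=w(1/q)$, so
$$
R(t)=\sum_{q\in\mathcal F}w(q)q^{-it}=\sum_{q\in\mathcal F}w(q)q^{it}
$$
is real for real $t$.

Write $\widehat f(x)=\int_{\mathbb R}f(t)e^{-ixt}\,dt$. Fix a function $V\ge0$ of integral $1$ such that $\widehat V$ is smooth and supported in $(-\frac12,\frac12)$. A constant multiple of $\widehat\eta^{\,2}$ will do, where $\eta\neq0$ is real, even, smooth and supported in $(-\frac14,\frac14)$. Then $V$ is entire, and it decays faster than any power in each horizontal strip. Our weight is
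$$
\Phi(t)=W(t)R(t)^2,\qquad\text{where}\quad W(t)=\frac1{K^2}\,V\Big(\frac{t-T}{K^2}\Big).
$$

We need two properties of $\Phi$. The first is that it produces no off-diagonal terms. If $k$ is a positive integer and $q,q'\in\mathcal F$, then $x=kq/q'$ has denominator at most $K^2$. So either $x=1$, or $|x-1|\ge K^{-2}$ and hence $K^2|\log x|\ge\frac12$. The integral
$$
\int_{\mathbb R} W(t)x^{-it}\,dt=x^{-iT}\,\widehat V(K^2\log x)
$$
equals $1$ in the first case and $0$ in the second. Expanding $R^2$, and using that $\Phi$ and $w$ are real, we obtain
\begin{equation}\label{eq:C}
\widehat\Phi(\pm\log k)=C(k),\qquad\text{where}\quad C(k)=\sum_{q\in\mathcal F}w(q)w(kq).
\end{equation}
In particular, $\int_{\mathbb R}\Phi=C(1)\ge1$.

The second property is that $\Phi$ is negligible away from $T$. If $|\operatorname{Im}z|\le\frac12$, each term of $R(z)$ has modulus at most $1$, so $|R(z)|\le K^2\le T$. If also $|\operatorname{Re}z-T|\ge T/3$, then $|z-T|/K^2\gg(T+|z|)^\delta$, and the decay of $V$ gives
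\begin{equation}\label{eq:tail}
\Phi(z)\ll(T+|z|)^{-2}.
\end{equation}
Since $N_h(t)\ll\log(|t|+2)$ by \eqref{eq:RvM}, both integrals in the definition of $E$ may be extended to $\mathbb R$ with an error $o(1)$.

The Guinand--Weil explicit formula (see \cite[Lemma 1]{GG} or \cite[Theorem 5.12]{IK}) states that, if $\varphi$ is real on $\mathbb R$ and $\widehat\varphi$ is smooth and compactly supported, then
\begin{equation*}
\begin{split}
\sum_\gamma\varphi(\gamma)&=\varphi(\tfrac i2)+\varphi(-\tfrac i2)+\frac1{2\pi}\int_{\mathbb R}\varphi(t)G(t)\,dt\\
&\qquad-\frac1{2\pi}\sum_{k\ge2}\frac{\Lambda(k)}{\sqrt k}\big(\widehat\varphi(\log k)+\widehat\varphi(-\log k)\big).
\end{split}
\end{equation*}
Here $\gamma$ runs over the ordinates of both signs, $\Lambda$ is von Mangoldt's function, and
$$
G(t)=\operatorname{Re}\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{it}2\Big)-\log\pi=\log(|t|+2)+O(1)
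$$
by Stirling's formula. We apply it with
$$
\varphi(z)=\int_{-h}^h\Phi(z+u)\,du,\qquad\text{so that}\quad \widehat\varphi(x)=\frac{2\sin(hx)}{x}\,\widehat\Phi(x).
$$
As every $\gamma$ is real, the left-hand side is $\int_{\mathbb R}N_h\Phi$. By \eqref{eq:tail}, the terms $\varphi(\pm\frac i2)$ are $o(1)$. On $[T/2,2T]$ we have $\varphi\ge0$ and $G=\log T+O(1)$. Using \eqref{eq:tail} outside this interval, we get
$$
\frac1{2\pi}\int_{\mathbb R}\varphi(t)G(t)\,dt=\frac{\log T+O(1)}{2\pi}\cdot 2h\,C(1)+o(1)=\big(c+o(1)\big)C(1).
$$
The terms of the sum over $k$ are given exactly by \eqref{eq:C}. Dividing by $C(1)$, we arrive at
\begin{equation}\label{eq:E}
\big(1+o(1)\big)E=c-\frac2\pi\,\frac{S}{C(1)}+o(1),
\end{equation}
where
$$
S=\sum_{k\ge2}\frac{\Lambda(k)\sin(h\log k)}{\sqrt k\,\log k}\,C(k).
$$

\section{Large gaps: the bound $\lambda\ge2.7$}

Take $w(m/n)=1/\sqrt{mn}$. Both $C(1)$ and $S$ will be computed from the sum
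$$
D(x,y)=\sum_{\substack{m\le x,\ n\le y\\ (m,n)=1}}\frac1{mn}\qquad(1\le x,y\le K).
$$
We have $\sum_{m\le x/d}1/m=\log x+O(\log 2d)$ for every $d\ge1$, including $d>x$. Detecting coprimality with the M\"obius function $\mu(d)$ therefore gives
\begin{equation}\label{eq:D}
\begin{split}
D(x,y)&=\sum_{d\ge1}\frac{\mu(d)}{d^2}\big(\log x+O(\log2d)\big)\big(\log y+O(\log2d)\big)\\
&=\kappa\log x\log y+O(L),
\end{split}
\end{equation}
with $\kappa=6/\pi^2$. In particular, $C(1)=D(K,K)=\kappa L^2+O(L)$.

To evaluate $C(k)$, let $q=m/n\in\mathcal F$, put $d=(k,n)$, and write $n=d\ell$. In lowest terms, $kq$ has numerator $km/d$ and denominator $\ell$. If $kq\in\mathcal F$, it follows that $w(q)w(kq)=1/(m\ell\sqrt k)$. Thus
\begin{equation}\label{eq:Ck}
\sqrt k\,C(k)=\sum_{d\mid k}\ \sum_{\substack{m\le Kd/k,\ \ell\le K/d\\ (m,d\ell)=(k/d,\ell)=1}}\frac1{m\ell}.
\end{equation}
Each inner sum is $O(L^2)$, so for every prime power $p^j$ we have
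\begin{equation}\label{eq:powers}
p^{j/2}C(p^j)\ll jL^2 .
\end{equation}
When $k=p$ is prime, there are two inner sums. Both are empty if $p>K$. If $p\le K$, they are $D(K/p,K)$ without the terms having $p\mid\ell$, and $D(K,K/p)$ without the terms having $p\mid m$. The missing terms total $O(L^2/p)$, so \eqref{eq:D} yields
\begin{equation}\label{eq:primes}
\sqrt p\,C(p)=2\kappa L\log(K/p)+O\big(L+L^2/p\big)\qquad(p\le K).
\end{equation}

Insert these estimates into $S$. Since $|\sin(h\log k)|\le h\log k$, the error in \eqref{eq:primes} and the powers $p^j$ with $j\ge2$ together contribute
$$
\ll hL\sum_{p\le K}\frac{\log p}{p}+hL^2\sum_p\sum_{j\ge2}\frac{j\log p}{p^j}\ll L,
$$
by Mertens' estimate $\sum_{p\le x}(\log p)/p=\log x+O(1)$. The function
$$
f(v)=(1-v)\,\frac{\sin(av)}{v}
$$
is smooth on $[0,1]$, so the same estimate and partial summation give
$$
S=2\kappa L\sum_{p\le K}\frac{\log p}{p}\,f\Big(\frac{\log p}{L}\Big)+O(L)=2\kappa L^2\int_0^1f(v)\,dv+O(L).
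$$
By \eqref{eq:E}, we conclude that
\begin{equation}\label{eq:large}
\lim_{K\to\infty}E=c-\frac4\pi I(a),\qquad\text{where}\quad I(a)=\int_0^1(1-v)\,\frac{\sin(av)}{v}\,dv .
\end{equation}

Now let $a=4$ and $c=2.7$, which satisfy \eqref{eq:ac}. The inequality
$$
\sin x\ge x-\frac{x^3}{3!}+\frac{x^5}{5!}-\frac{x^7}{7!}\qquad(x\ge0)
$$
shows that
$$
I(a)\ge\frac a2-\frac{a^3}{72}+\frac{a^5}{3600}-\frac{a^7}{282240}=2-\frac89+\frac{64}{225}-\frac{128}{2205}>1.337 .
$$
As $4/\pi>1.273$ and $1.273\times1.337>1.7$, the limit in \eqref{eq:large} is less than $1$. Hence $\lambda\ge2.7$.

\section{Small gaps: the bound $\mu\le0.505$}

Take the second choice in \eqref{eq:w}. In the notation leading to \eqref{eq:Ck}, the product $w(q)w(kq)$ acquires the sign
$$
(-1)^{\Omega(md\ell)+\Omega(km\ell/d)}=(-1)^{\Omega(k)},
$$
so $C(k)$ is multiplied by $(-1)^{\Omega(k)}$. Thus $C(1)$ and the bound \eqref{eq:powers} are unchanged, while \eqref{eq:primes} changes sign. In place of \eqref{eq:large} we get
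\begin{equation}\label{eq:small}
\lim_{K\to\infty}E=c+\frac4\pi I(a).
\end{equation}
Let $a=0.793$ and $c=0.505$. Then \eqref{eq:ac} holds, because $1.586<3.141\times0.505$. From $\sin x\ge x-x^3/6$ for $x\ge0$, and $a^3<\frac12$, we find that
$$
I(a)\ge\frac a2-\frac{a^3}{72}>0.3965-\frac1{144}>0.389 .
$$
As $1.273\times0.389>0.495$, the limit in \eqref{eq:small} is greater than $1$. Hence $\mu\le0.505$, and Theorem \ref{th} is proved. \qed

\section{Closing remarks}

The following comments play no part in the proof. The choices \eqref{eq:w} are suggested by two identities, valid for $s=\sigma+it$ with $\sigma>1$:
$$
\sum_{(m,n)=1}\frac{1}{m^sn^{\bar s}}=\frac{|\zeta(s)|^2}{\zeta(2\sigma)},\qquad
\sum_{(m,n)=1}\frac{(-1)^{\Omega(mn)}}{m^sn^{\bar s}}=\frac{1}{\zeta(2\sigma)}\Big|\frac{\zeta(2s)}{\zeta(s)}\Big|^2 .
$$
So $R$ imitates a function which vanishes at the zeros in the first case, and one which is infinite there in the second.

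One can also see how much is gained from fractions. Since $I'(a)=(1-\cos a)/a^2$, letting $a$ increase to $\pi c/2$ turns the limits \eqref{eq:large} and \eqref{eq:small} into
$$
c\mp\int_{-c/2}^{c/2}\Big(\frac{\sin(\pi x/2)}{\pi x/2}\Big)^2dx .
$$
For the coefficients $1/\sqrt n$ and $(-1)^{\Omega(n)}/\sqrt n$ on the integers, which is the case $r=1$, $f=1$ of \cite{BMN}, the corresponding values are
$$
c\mp\int_{-c/2}^{c/2}\Big(\frac{\sin\pi x}{\pi x}\Big)^2dx .
$$
Passing to fractions doubles the width of the kernel, and this is worth more than the optimization over $r$ and $f$ carried out in \cite{BMN}. For small gaps it is worth more than any choice of coefficients on the integers up to $T$, since Inoue, Kobayashi \& Toma \cite{IKT} have shown that the criterion of \cite{MO} cannot then go below $0.508$.

\end{document}
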